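\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Necessary and sufficient generator conditions for stochastic monotonicity and propagation of order}
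\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraaij and Schauer gave a sufficient condition on the generator for a Markov process to be monotone with respect to an integral stochastic order. We replace it by conditions that are necessary and sufficient, and that also decide whether two different processes propagate the order.

For Feller processes on a Polish space and an arbitrary integral order, the condition is a maximum principle on cores of the generators. For diffusions with bounded continuous coefficients and any translation invariant order, it reduces to a tangency condition on functions of Sobolev class $H^2$. The exponent $2$ is optimal. As applications, we characterize by their coefficients the diffusions that preserve supermodular, directionally convex and related cones, and the pairs of diffusions on $\bR^d$ that propagate the convex order.
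\end{abstract}

\section{Introduction}

A cone of functions $\cF_+$ orders probability measures: we write $\mu\preccurlyeq\nu$ if
\[
\ip{f}{\mu}\le\ip{f}{\nu}\qquad\text{for all } f\in\cF_+ .
\]
Increasing, convex and supermodular functions give the best known of these \emph{integral stochastic orders}. A Markov semigroup $\{S(t)\}_{t\ge0}$ is \emph{stochastically monotone} if $S(t)\cF_+\subseteq\cF_+$. Two semigroups \emph{propagate the order} if $\mu\preccurlyeq\nu$ implies $\mu S^{(1)}(t)\preccurlyeq\nu S^{(2)}(t)$. Can these properties be read off from the generators?

The main theorem of Kraaij and Schauer \cite[Theorem 2.9]{KS18} concerns cones described by an inequality $\Phi f\ge0$. It gives monotonicity under three hypotheses on the generator $A$ and a set $\cD$ of test functions: $\Phi A=(B+C)\Phi$ on $\cD$, with $B$ resolvent positive and $C$ positive and continuous; $\cD$ contains a dense part of the cone; and the resolvent of $A$ maps $\cD$ into itself. To compare two processes they also need a third, monotone process in between, with the same boundary conditions. They do not prove a converse.

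We prove two characterizations that use none of these hypotheses.
\begin{enumerate}[(a)]
\item For any two Feller processes on a Polish space and any integral order, propagation of order is equivalent to a \emph{maximum principle} for the generators (Theorem \ref{thm:maximum}). It may be checked on any pair of cores.
\item For two diffusions with bounded continuous coefficients and any translation invariant order, propagation of order is equivalent to the \emph{tangency condition}
\[
f\in\cF_+,\quad \mu\preccurlyeq\nu,\quad \ip{f}{\mu}=\ip{f}{\nu}
\quad\Longrightarrow\quad \ip{A^{(1)}f}{\mu}\le\ip{A^{(2)}f}{\nu},
\]
for $f$ of class $H^2$ and $\mu,\nu$ with $L^2$ densities, both with a weight (Theorem \ref{thm:tangency}). The diffusions may be degenerate.
\end{enumerate}
Taking the two processes equal characterizes monotonicity. The tangency condition is an integrated, two-process form of the necessary condition noted in \cite[Remark 2.17]{KS18}. The regularity class in (b) cannot be improved: the statement fails if $H^2$ is replaced by $H^{2+\delta}$, for any $\delta>0$.

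\bigskip

We review the related literature. Necessary and sufficient conditions are known for particular orders. Massey \cite{Mas87} treats chains on countable partially ordered spaces. For the usual stochastic order, diffusions are treated by Herbst and Pitt \cite{HP91} and Chen and Wang \cite{CW93}, and L\'evy-type processes by Wang \cite{Wan13}. Preservation of convexity by a single diffusion was characterized by Janson and Tysk \cite{JT04} and by Lions and Musiela \cite{LM06}.

For other orders, and for the convex ordering of two multidimensional diffusions, the results that we know of are sufficient conditions. Supermodular functions are considered in \cite{CFG96,KS18}. The comparison theorems of \cite{BR07,RSW16} assume that one process is monotone, and \cite{KR19} replaces this by conditions involving its transition operators. For the convex order on the line see \cite{JP23,BLU26}. In higher dimension, Jourdain and Pag\`es \cite{JP24} introduced a Gaussian coupling condition that is sufficient for the convex comparison of Gaussian mixtures. Theorem \ref{thm:convex} shows that a projected form of their condition is exactly what two diffusions need.

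\bigskip

Our proofs build on several known ideas. For norm-strongly continuous contraction semigroups, invariance of a cone is equivalent to dissipativity for a half-norm \cite{ACK82}. Theorem \ref{thm:maximum} is a counterpart for the strict topology and for martingale problems, and its proof adapts the Hahn--Banach construction of \cite[Theorem 4.5.4]{EK86}. For a single uniformly elliptic operator, the proof of Theorem \ref{thm:tangency} is a variant of the projection criterion of Ouhabaz \cite{Ouh96}, combined with the regularity argument of Brezis and Stampacchia \cite{BS68}. The main new step is Proposition \ref{prop:hilbert}, which inserts an $H^2$ element of the cone between the resolvents of two different operators. To apply it we use the Ladyzhenskaya--Sobolevskii inequality, as Brezis and Evans \cite{BE79} did for the Bellman equation.

Section \ref{sec:main} states the main results. Section \ref{sec:1d} applies them to diffusions with different boundary conditions, and Section \ref{sec:Rd} to diffusions on $\bR^d$. The main results are proved in Section \ref{sec:proofs}. Two appendices contain auxiliary facts on Feller processes and martingale problems.

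\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Let $\cX$ be a Polish space and $\cP(\cX)$ its probability measures with the weak topology. We equip $C_b(\cX)$ with the strict topology, for which the dual consists of the finite signed measures. Following \cite{KS18}, a \emph{Feller process} is a Markov process with c\`adl\`ag paths whose semigroup $\{S(t)\}_{t\ge0}$ is strongly continuous and locally equi-continuous on $C_b(\cX)$. Its generator $A$ is densely defined and has the resolvent
\[
R(\lambda,A)=(1-\lambda A)^{-1}=\lambda^{-1}\int_0^\infty e^{-t/\lambda}S(t)\,dt,\qquad \lambda>0,
\]
see \cite[Appendices B and C]{KS18}. The law at time $t$ of the process started from $\mu$ is $\mu S(t)$. For a symmetric matrix $M$ we write $M[v]=v^{\mathsf T}Mv$.

\begin{definition}
A linear subspace $\cD$ of the domain of $A$ is \emph{determining} if it separates probability measures, and if every continuous curve $(\mu_t)_{t\ge0}$ in $\cP(\cX)$ with
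\begin{equation}\label{eq:forward}
\ip{f}{\mu_t}=\ip{f}{\mu_0}+\int_0^t\ip{Af}{\mu_s}\,ds,\qquad f\in\cD,\ t\ge0,
\end{equation}
satisfies $\mu_t=\mu_0S(t)$.
\end{definition}

\begin{definition}
A function $V\colon\cX\to[0,\infty]$ is a \emph{containment function} with constant $c\ge0$ if the sets $\{V\le r\}$, $r<\infty$, are compact and $S(t)V\le e^{ct}V$ for all $t\ge0$.
\end{definition}

Neither notion restricts the process. Every core is determining, and every initial law integrates some containment function (Appendix \ref{app:feller}). If $\cX$ is compact, one can take $V=0$.

\subsection{Stochastic monotonicity and preservation of order}

For $i=1,2$ consider a Feller process on $\cX$ with semigroup $S^{(i)}$, generator $A^{(i)}$, a determining space $\cD^{(i)}$ and a containment function $V^{(i)}$ with constant $c$. Let $\cF_+$ be any set of continuous functions that are bounded or, more generally, satisfy $|f|\le C_{f,\varepsilon}+\varepsilon V^{(i)}$ for all $\varepsilon>0$ and $i=1,2$. Put
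\[
W(\mu,\nu)=\ip{V^{(1)}}{\mu}+\ip{V^{(2)}}{\nu},\qquad
\cC=\{(\mu,\nu) : W(\mu,\nu)<\infty,\ \mu\preccurlyeq\nu\}.
\]
We assume that $\cC$ is not empty. For $f_i\in\cD^{(i)}$, the functional
\begin{equation}\label{eq:functional}
(\mu,\nu)\mapsto\ip{f_1}{\mu}-\ip{f_2}{\nu}-W(\mu,\nu)
\end{equation}
attains its maximum on $\cC$, as the proof below shows.

\begin{theorem}\label{thm:maximum}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\mu S^{(1)}(t)\preccurlyeq\nu S^{(2)}(t)$ for all $(\mu,\nu)\in\cC$ and $t\ge0$.
\item For all $f_i\in\cD^{(i)}$, every maximizer $(\mu,\nu)$ of \eqref{eq:functional} on $\cC$ satisfies
\begin{equation}\label{eq:MP}
\ip{A^{(1)}f_1}{\mu}-\ip{A^{(2)}f_2}{\nu}\le c\,W(\mu,\nu).
\end{equation}
\item For all $f_i\in\cD^{(i)}$, at least one maximizer satisfies \eqref{eq:MP}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:monotone}
Let $\cF_+\subseteq C_b(\cX)$ be a strictly closed convex cone containing the constants, and let $\cD$ be a determining space for a Feller process. Then $S(t)\cF_+\subseteq\cF_+$ for all $t\geq 0$ if and only if (iii) holds with $A^{(i)}=A$, $\cD^{(i)}=\cD$ and $V^{(i)}=V$, for every containment function $V\not\equiv\infty$.
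\end{corollary}

\begin{remark}
Cones without the constants are covered in the same way. One replaces $\mu\preccurlyeq\nu$ by $\theta\ip f\mu\le(1-\theta)\ip f\nu$ for $f\in\cF_+$, and requires (iii) for each $\theta\in[0,1]$ with $\cC\ne\emptyset$. The proofs do not change. Thus Theorem 2.9 of \cite{KS18} is replaced by an equivalence for all Markov semigroups, which is the setting of all its applications there. We do not treat abstract semigroups, nor the lower bounds of \cite[Section 2.3]{KS18}.
\end{remark}

\subsection{The maximum principle for diffusions}

On $\bR^d$ put $V_q(x)=(1+|x|^2)^{q/2}$. For $p\ge0$, let $E_p$ consist of the continuous functions with $|f|\le CV_p$, and $\cP_p$ of the laws that integrate $V_p$. Let $\mathcal T_q$ consist of the $F\in C^2$ with $|F|+V_1|\nabla F|+V_2|D^2F|\le CV_q$.

\begin{assumption}\label{ass:diffusion}
The operator $Af=\frac12\tr(aD^2f)+b\cdot\nabla f$ has continuous coefficients, $a$ is non-negative definite, $|a|^{1/2}+|b|\le CV_1$, and the martingale problem for $A$ on $C_c^\infty(\bR^d)$ is well-posed.
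\end{assumption}

Under this assumption $C_c^\infty$ is determining and each $V_q$, $q>0$, is a containment function (Appendix \ref{app:diffusion}). Let $\cF_+\subseteq E_p$ and $q>p$. Given $F_1,F_2\in\mathcal T_q$, call $(\mu,\nu)$ \emph{optimal} if it maximizes $\ip{F_1}{\mu}-\ip{F_2}{\nu}$ among the pairs $\mu\preccurlyeq\nu$ in $\cP_q$.

\begin{corollary}\label{cor:diffusionMP}
Let $A^{(1)},A^{(2)}$ satisfy Assumption \ref{ass:diffusion}. If they propagate the order in $\cP_q$, then for all $F_1,F_2\in\mathcal T_q$ every optimal pair satisfies
\begin{equation}\label{eq:MPd}
\ip{A^{(1)}F_1}{\mu}\le\ip{A^{(2)}F_2}{\nu}.
\end{equation}
Conversely, they propagate the order in $\cP_q$ if for all $F_1\in C_c^\infty-V_q$ and $F_2\in C_c^\infty+V_q$ some optimal pair satisfies \eqref{eq:MPd}.
\end{corollary}

We call $\cF_+\subseteq E_p$ a \emph{translation invariant cone} if it is a convex cone that contains the constants, is invariant under translations, and is closed in $E_p$ under locally uniform convergence. Examples are all cones $\{f\in E_p:\Phi f\ge0\}$, where $\Phi$ is any family of differential or difference operators that have constant coefficients and annihilate constants. Let $\rho_\varepsilon\ge0$ be smooth mollifiers with compact support, and let $A_\varepsilon$ have the coefficients $\rho_\varepsilon*a+\varepsilon I$ and $\rho_\varepsilon*b$.

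\begin{corollary}\label{cor:stability}
Suppose that $A^{(1)},A^{(2)}$ satisfy Assumption \ref{ass:diffusion} and propagate the order in $\cP_q$.
\begin{enumerate}[(a)]
\item If $L$ is uniformly elliptic, satisfies Assumption \ref{ass:diffusion} and is stochastically monotone, then $A^{(1)}+\varepsilon L$ and $A^{(2)}+\varepsilon L$ propagate the order in $\cP_q$.
\item If $\cF_+$ is a translation invariant cone, then so do $A^{(1)}_\varepsilon$ and $A^{(2)}_\varepsilon$.
\end{enumerate}
\end{corollary}

\subsection{The tangency condition}

Put $w=e^{-V_1}$, $L^2_w=\{f: wf\in L^2\}$ and $H^2_w=\{f:wf\in H^2\}$. A law is \emph{regular} if it has a density $\rho$ with $\rho/w\in L^2$. Regular laws have all moments and act continuously on $L^2_w$. We write $K$ for the closure of $\cF_+$ in $L^2_w$.

\begin{definition}\label{def:admissible}
A convex cone $\cF_+\subseteq E_p$ containing the constants is \emph{admissible} if
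\begin{enumerate}[(a)]
\item $\cF_+=K\cap E_p$,
\item at least one uniformly elliptic diffusion operator $L$ with bounded, uniformly continuous coefficients is stochastically monotone for $\cF_+$.
\end{enumerate}
\end{definition}

Every translation invariant cone is admissible, with $L=\frac12\Delta$ (Lemma \ref{lem:cones}).

\begin{theorem}\label{thm:tangency}
Let $A^{(1)},A^{(2)}$ satisfy Assumption \ref{ass:diffusion} and have bounded coefficients. Suppose that $\cF_+\subseteq E_p$ is a translation invariant cone, or that $\cF_+$ is admissible and the coefficients are uniformly continuous. The following are equivalent.
\begin{enumerate}
\item[(P)] $\mu S^{(1)}(t)\preccurlyeq\nu S^{(2)}(t)$ for all $t\ge0$ and all $\mu\preccurlyeq\nu$ in $\cP_p$.
\item[(T)] If $f\in K\cap H^2_w$, the laws $\mu\preccurlyeq\nu$ are regular and $\ip f\mu=\ip f\nu$, then
\[
\ip{A^{(1)}f}{\mu}\le\ip{A^{(2)}f}{\nu}.
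\]
\end{enumerate}
If $A^{(1)}=A^{(2)}$, both are equivalent to $S(t)\cF_+\subseteq\cF_+$ for all $t\ge0$.
\end{theorem}

Neither Definition \ref{def:admissible}(b) nor the class $H^2$ is an artefact of the proof.

\begin{example}
Let $\cF_+$ consist of the $f\in C_b(\bR)$ that are constant on $[0,\infty)$. It satisfies Definition \ref{def:admissible}(a). Ordered laws agree on $(-\infty,0)$, and $f''$ vanishes a.e.\ on $[0,\infty)$ for $f\in K\cap H^2_w$. Hence Brownian motion satisfies (T). It is not monotone, since $S(t)f$ is analytic.
\end{example}

\begin{proposition}\label{prop:sharp}
There is a translation invariant cone $\cF_+\subseteq E_1$ on $\bR$ for which $Af=-\sin(x)f'$ is not stochastically monotone, although the following holds for every $\delta>0$. If $f\in\cF_+\cap H^{2+\delta}_{\mathrm{loc}}$, $\mu\preccurlyeq\nu$ in $\cP_1$ and $\ip f\mu=\ip f\nu$, then $\ip{Af}{\mu}=\ip{Af}{\nu}$.
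\end{proposition}

We do not prove a tangency criterion for unbounded coefficients or for processes with jumps. For those, the criterion is Theorem \ref{thm:maximum}.

\section{One dimensional diffusion processes with different boundary conditions}\label{sec:1d}

Remark 2.22 of \cite{KS18} leaves open whether a comparison by generators needs equal boundary conditions. It does not, since Theorem \ref{thm:maximum} uses separate test functions for the two processes.

Let $a>0$ and $b^{(1)}\le b^{(2)}$ be continuous on $[0,1]$. For constants $m^{(i)}_0,m^{(i)}_1\in(0,\infty)$, consider the generators $A^{(i)}f=\frac12af''+b^{(i)}f'$ on the functions $f\in C^2[0,1]$ with the sticky boundary conditions
\[
f'(0)=m_0^{(i)}A^{(i)}f(0),\qquad f'(1)=-m_1^{(i)}A^{(i)}f(1).
\]

\begin{proposition}
If $m_0^{(1)}\ge m_0^{(2)}$ and $m_1^{(1)}\le m_1^{(2)}$, the two processes propagate the order generated by the increasing functions.
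\end{proposition}

\begin{proof}
We check Theorem \ref{thm:maximum}(iii) with $V^{(i)}=0$. Let $(x,y)$ maximize $f_1(x)-f_2(y)$ over $x\le y$. By the quantile coupling, $(\delta_x,\delta_y)$ maximizes \eqref{eq:functional}. We need $A^{(1)}f_1(x)\le A^{(2)}f_2(y)$.

If $x<y$, then $x$ is a local maximum of $f_1$ and $y$ is a local minimum of $f_2$, so $A^{(1)}f_1(x)\le0\le A^{(2)}f_2(y)$. If $x=y\in(0,1)$, then $f_1'=f_2'\ge0$ and $f_1''\le f_2''$ at $x$, which suffices. If $x=y=0$, then $f_2'(0)\ge\max(0,f_1'(0))$, so $f_1'(0)/m_0^{(1)}\le f_2'(0)/m_0^{(2)}$. If $x=y=1$, then $f_1'(1)\ge\max(0,f_2'(1))$, so $-f_1'(1)/m_1^{(1)}\le-f_2'(1)/m_1^{(2)}$.
\end{proof}

\section{Diffusion processes on $\bR^d$}\label{sec:Rd}

\subsection{Stochastic monotonicity}

Let $\cI$ be a set of multi-indices $\alpha$ with $|\alpha|\in\{1,2\}$, let $p\ge2$, and let $\cF_+$ consist of the $f\in E_p$ with $\partial^\alpha f\ge0$ for all $\alpha\in\cI$, in the sense of distributions. The Leibniz rule defines distributions $c_{\alpha\gamma}$ by
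\[
\partial^\alpha Af=\sum_\gamma c_{\alpha\gamma}\,\partial^\gamma f,\qquad f\in C^\infty .
\]

\begin{theorem}\label{thm:derivatives}
Let $A$ satisfy Assumption \ref{ass:diffusion}, with $a$ bounded and $b$ the sum of a bounded and a Lipschitz function. Then $S(t)\cF_+\subseteq\cF_+$ for all $t\ge0$ if and only if, for all $\alpha\in\cI$ and all $\gamma\not\ge\alpha$,
\begin{equation}\label{eq:coefficients}
c_{\alpha\gamma}\ge0\ \text{ if }\gamma\in\cI,\qquad c_{\alpha\gamma}=0\ \text{ if }\gamma\notin\cI .
\end{equation}
\end{theorem}

In that case the bounded elements of the cone are preserved as well. Theorem 4.4 of \cite{KS18} gives the sufficiency of a termwise form of \eqref{eq:coefficients}, for $\cI\subseteq\{0,1\}^d$, uniformly elliptic $a$ and coefficients in $C_b^{2,\delta}$.

\begin{example}
Supermodular functions are preserved if and only if $a_{ij}$ depends only on $(x_i,x_j)$ and $b_i$ only on $x_i$, for all $i,j$. Directionally convex functions, for which $\cI=\{\alpha:|\alpha|=2\}$, are preserved if and only if $a_{ij}$ depends only on $(x_i,x_j)$, $b$ is affine, and
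\[
\partial_ib_j\ge0,\qquad \partial_i^2a_{ij}+2\partial_ib_j\ge0\qquad\text{for } i\ne j .
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:derivatives}]
By Corollary \ref{cor:stability}(b) and Lemmas \ref{lem:cones} and \ref{lem:diffusion}(d), $A$ is monotone if and only if all $A_\varepsilon$ are. The same is true of \eqref{eq:coefficients}, because $c_{\alpha\gamma}$ is replaced by $\rho_\varepsilon*c_{\alpha\gamma}$ for $\gamma\not\ge\alpha$. We may therefore assume that $a$ is uniformly elliptic and that all derivatives of $a$ and $b$ of positive order are bounded.

It suffices to consider smooth $f\in\cF_+$ whose derivatives grow polynomially, as we can mollify. Then $u(t,x)=S(t)f(x)$ is smooth, solves $\partial_tu=Au$, and has derivatives of polynomial growth, locally uniformly in $t$. This follows by differentiating the stochastic flow, see \cite[Theorem 4.8.6]{KP92}.

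\emph{Sufficiency.} Under \eqref{eq:coefficients} the functions $u_\alpha=\partial^\alpha u$, $\alpha\in\cI$, solve
\[
\partial_tu_\alpha=(A+N_\alpha)u_\alpha+\sum_{\gamma\in\cI,\ \gamma\not\ge\alpha}c_{\alpha\gamma}u_\gamma .
\]
Here $N_\alpha$ is a first order operator with bounded coefficients, and the $c_{\alpha\gamma}$ are bounded and non-negative. Fix a time horizon and choose $r$ larger than the growth order of all $u_\alpha$. For large $C$, the vector with all components $\psi=e^{Ct}V_r$ is a strict supersolution. For $\delta>0$, the functions $u_\alpha+\delta\psi$ are positive at $t=0$ and for large $|x|$. At a first zero of one of them, its time derivative would be both non-positive and positive. Letting $\delta\downarrow0$ gives $u_\alpha\ge0$.

\emph{Necessity.} Fix $\alpha\in\cI$ and $\gamma\not\ge\alpha$. Since $c_{\alpha0}=0$, we may assume $\gamma\neq0$. Suppose that some $g\in\cF_+$ agrees near $0$ with $\pm x^\gamma$ plus a combination of monomials $x^\zeta$ with $\zeta\le\gamma$, $\zeta\ne\gamma$. Mollifying keeps this form. The function $f(x)=\varepsilon^{|\gamma|}g((x-x_0)/\varepsilon)$ lies in $\cF_+$, and $\partial^\alpha f=0$ near $x_0$. Since $\partial^\alpha u(t,x_0)\ge0$, we get $\partial^\alpha Af(x_0)\ge0$. Letting $\varepsilon\downarrow0$ gives $\pm c_{\alpha\gamma}(x_0)\ge0$. It remains to construct $g$.

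If $\gamma\in\cI$, take $g=\prod_i(x_i+1)_+^{\gamma_i}$, where a zeroth power means $1$. If $\gamma\notin\cI$ and $|\gamma|=1$, take $g=\pm x^\gamma$. Now let $\gamma\notin\cI$ and $|\gamma|\ge2$. Put $h=\prod_ih_i(x_i)$, where $h_i=1$ if $\gamma_i=0$, and otherwise $h_i\in C_c^\infty(-1,1)$ equals $s^{\gamma_i}$ near $0$. For $\beta\in\cI$ put $e_\beta=\prod_ie_{\beta i}(x_i)$, where
\begin{itemize}
\item $e_{\beta i}(s)=C(s+2)_+^{\beta_i}$ with $C$ large, if $\beta_i\le\gamma_i$;
\item $e_{\beta i}=0$, if $\beta_i>\gamma_i=0$;
\item $e_{\beta i}$ is the second primitive of $|h_i''|$ vanishing near $-\infty$, if $\beta_i=2$ and $\gamma_i=1$.
\end{itemize}
Each factor is non-negative, increasing and convex, so $e_\beta\in\cF_+$. Moreover $\partial^\beta e_\beta\ge|\partial^\beta h|$. Near $0$, $e_\beta$ is a polynomial of degree at most $\min(\beta_i,\gamma_i)$ in $x_i$. It has no term $x^\gamma$, because $\beta\ge\gamma$ would force $\beta=\gamma$. Hence $g=\pm h+\sum_{\beta\in\cI}e_\beta$ has the required form.
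\end{proof}

\subsection{A comparison result for the convex order}

Here $\cF_+$ is the cone of convex functions in $E_1$.

\begin{theorem}\label{thm:convex}
Two operators satisfying Assumption \ref{ass:diffusion} propagate the convex order in $\cP_1$ if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item The drifts $b^{(1)}$ and $b^{(2)}$ are equal and affine.
\item Let $1\le k\le d$, let $y_1,\dots,y_k$ be affinely independent, and let $x=\sum_j\lambda_jy_j$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$. Let $P$ be the orthogonal projection onto $\{y_1-x,\dots,y_k-x\}^\perp$. Then there are centred, jointly Gaussian vectors $Z_j$ with covariances $a^{(2)}(y_j)$ such that
\[
Pa^{(1)}(x)P\le\operatorname{Cov}\Big(P\sum_j\lambda_jZ_j\Big).
\]
\end{enumerate}
\end{theorem}

For $k=1$, condition (b) says $a^{(1)}\le a^{(2)}$. For $d=1$ this is all of (b). In particular the theorem applies to the Wright--Fisher diffusion $a(x)=(x(1-x))_+$, $b=0$, which \cite[Section 3.7]{KS18} discusses without proof. For $d=2$ one needs in addition
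\begin{equation}\label{eq:planar}
\sqrt{a^{(1)}(x)[n]}\le\lambda_1\sqrt{a^{(2)}(y_1)[n]}+\lambda_2\sqrt{a^{(2)}(y_2)[n]}\qquad\text{for } n\perp y_1-y_2 .
\end{equation}

\begin{example}[No monotone diffusion in between]
Let $d=2$, $b^{(i)}=0$ and
\[
a^{(1)}=\begin{pmatrix}1&r\\ r&1\end{pmatrix},\qquad
a^{(2)}=\begin{pmatrix}1/\theta&0\\ 0&1/(1-\theta)\end{pmatrix},
\]
with smooth functions $r\colon\bR^2\to[-\frac34,\frac34]$ and $\theta\colon\bR^2\to[\frac13,\frac23]$. For all $x,y$ we have $a^{(1)}(x)[n]\le(|n_1|+|n_2|)^2\le a^{(2)}(y)[n]$, so the convex order is propagated.

Choose $r(1,-1)=\frac34$, $r(1,1)=-\frac34$, $\theta(0,1)=\frac23$ and $\theta(1,0)=\frac13$. Suppose that a monotone diffusion had $a^{(1)}\le a\le a^{(2)}$. By \eqref{eq:planar}, $\sqrt{a[n]}$ is convex on each line orthogonal to $n$. Being bounded, it is constant there. Hence $a(0)[(1,\pm1)]\ge\frac72$ and $a_{11}(0),a_{22}(0)\le\frac32$. This gives $7\le2\tr a(0)\le6$. So the order can be propagated when there is no intermediate diffusion as in \cite[Corollary 2.23]{KS18}.
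\end{example}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
\emph{Sufficiency.} We apply Corollary \ref{cor:diffusionMP} with $q=2$, using the convex envelope as in \cite{ALL97}. Let $G$ be the convex envelope of $F_2$, and let $x$ maximize $F_1-G$. Since $F_2$ grows quadratically, Carath\'eodory's theorem gives $x=\sum_j\lambda_jy_j$ and $G(x)=\sum_j\lambda_jF_2(y_j)$, with $k\le d+1$ affinely independent points and $\lambda_j>0$. For $\mu\preccurlyeq\nu$ we have $\ip{F_1}{\mu}-\ip{F_2}{\nu}\le\ip{F_1-G}{\mu}$. So $(\delta_x,\sum_j\lambda_j\delta_{y_j})$ is optimal. If $k=d+1$, then $P=0$ and (b) holds trivially.

Let $\ell\le G$ be affine with $\ell(x)=G(x)$. Then $F_2-\ell\ge0$ vanishes at each $y_j$. Hence $\nabla F_2(y_j)=\nabla\ell$ and $M_j:=D^2F_2(y_j)\ge0$. Let $z,v_1,\dots,v_k$ satisfy $Pz=P\sum_j\lambda_jv_j$, and write $z=\sum_j\lambda_jv_j+\sum_j\theta_jy_j$ with $\sum_j\theta_j=0$. For small $|s|$, the points $y_j+s\lambda_jv_j/(\lambda_j+s\theta_j)$ with weights $\lambda_j+s\theta_j$ have barycentre $x+sz$. By optimality,
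\[
(F_1-\ell)(x+sz)-(F_1-\ell)(x)\le\frac{s^2}{2}\sum_j\lambda_jM_j[v_j]+o(s^2).
\]
Thus $\nabla F_1(x)=\nabla\ell$ and $D^2F_1(x)\le Q$, where
\[
Q[z]=\inf\Big\{\sum_j\lambda_jM_j[v_j] : P\sum_j\lambda_jv_j=Pz\Big\}
\]
is a non-negative quadratic form with $Q=PQP$. By (b),
\[
\tr\big(a^{(1)}(x)D^2F_1(x)\big)\le\tr\big(Pa^{(1)}(x)PQ\big)\le\bE\,Q\Big[\sum_j\lambda_jZ_j\Big]\le\sum_j\lambda_j\tr\big(a^{(2)}(y_j)M_j\big).
\]
By (a), the drift terms on the two sides of \eqref{eq:MPd} agree. So the order is propagated in $\cP_2$. Applied to finitely supported laws, this shows for $f\in\cF_+$ that the convex envelope of $S^{(2)}(t)f$ dominates $S^{(1)}(t)f$. The envelope lies in $\cF_+$, so the order is propagated in $\cP_1$.

\emph{Necessity.} If $F_1=F_2$ is linear, every pair $(\delta_x,\sum_j\lambda_j\delta_{y_j})$ with $x=\sum_j\lambda_jy_j$ is optimal. Then \eqref{eq:MPd} gives $b^{(1)}(x)=\sum_j\lambda_jb^{(2)}(y_j)$, which is (a).

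Take data as in (b). Let $U$ be the range of $P$, and let $\alpha$ and $\beta_j$ be the restrictions to $U$ of the forms $a^{(1)}(x)$ and $a^{(2)}(y_j)$. Let $t_j(z)$ be the barycentric coordinates of $z-P(z-x)$ with respect to $y_1,\dots,y_k$. For positive definite $M_j$ on $U$, put
\[
g(z)=\frac12\Big(\sum_jt_j(z)M_j^{-1}\Big)^{-1}[P(z-x)].
\]
The map $(M,v)\mapsto M^{-1}[v]$ is jointly convex, so $g$ is smooth and convex near the simplex spanned by the $y_j$. On the simplex, $g$ and $\nabla g$ vanish. The supremum $\tilde g$ of the tangent planes of $g$ over a small compact neighbourhood of the simplex lies in $\cF_+$ and equals $g$ there. With a cut-off we find $F_1\le\tilde g\le F_2$ in $\mathcal T_2$ that equal $g$ near the simplex. The pair $(\delta_x,\sum_j\lambda_j\delta_{y_j})$ is optimal, and \eqref{eq:MPd} gives
\begin{equation}\label{eq:harmonic}
\tr(\alpha Q)\le\sum_j\lambda_j\tr(\beta_jM_j),\qquad Q:=\Big(\sum_j\lambda_jM_j^{-1}\Big)^{-1}.
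\end{equation}

Let $\Gamma$ be the set of tuples $(\alpha',\beta_1',\dots,\beta_k')$ of symmetric forms on $U$ for which some centred Gaussian vector $(Y_j)$ in $U^k$ has $\operatorname{Cov}Y_j\le\beta_j'$ and $\alpha'\le\operatorname{Cov}\sum_j\lambda_jY_j$. This is a closed convex cone. Suppose that $(\alpha,\beta_1,\dots,\beta_k)\notin\Gamma$. Then there are symmetric $N,M_j$ such that $\tr(\alpha'N)\le\sum_j\lambda_j\tr(\beta_j'M_j)$ holds on $\Gamma$ and fails at $(\alpha,\beta_1,\dots,\beta_k)$. Taking $Y_j=0$ shows $M_j\ge0$, and after a small perturbation $M_j>0$. Taking $Y_j=\xi v_j$ with $\xi$ standard normal gives $N[\sum_j\lambda_jv_j]\le\sum_j\lambda_jM_j[v_j]$. With $v_j=M_j^{-1}Qz$ this reads $N\le Q$, which contradicts \eqref{eq:harmonic}.

So suitable $Y_j$ exist. Adding independent Gaussian vectors, we can arrange $\operatorname{Cov}Y_j=\beta_j$. Gaussian regression then extends each $Y_j$ to a vector $Z_j$ with covariance $a^{(2)}(y_j)$ and $PZ_j=Y_j$.
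\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:maximum}]
For $\pi=(\mu,\nu)$ and $f=(f_1,f_2)$ write $\ip f\pi=\ip{f_1}{\mu}-\ip{f_2}{\nu}$ and $Af=(A^{(1)}f_1,A^{(2)}f_2)$. Put $\cD=\cD^{(1)}\times\cD^{(2)}$.

The function $W$ is affine and lower semicontinuous, and $\{W\le r\}$ is compact by Prokhorov's theorem. Each $g\in\cF_+$ is uniformly integrable on this set, so the conditions $\ip g\mu\le\ip g\nu$ are closed there. Hence $\cC$ is convex and each $\cC_r=\cC\cap\{W\le r\}$ is compact. In particular \eqref{eq:functional} has a maximizer, and (ii) implies (iii).

Assume (i). Let $\pi$ be a maximizer and $\pi(t)=(\mu S^{(1)}(t),\nu S^{(2)}(t))\in\cC$. Then
\[
\ip{f}{\pi(t)}-e^{ct}W(\pi)\le\ip{f}{\pi(t)}-W(\pi(t))\le\ip f\pi-W(\pi).
\]
Differentiating at $t=0$ gives (ii).

Assume (iii). Fix $\pi_0\in\cC$ and $\lambda>0$ with $\lambda c<1$. We first find $\pi_1\in\cC$ with
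\begin{equation}\label{eq:step}
\ip{f-\lambda Af}{\pi_1}=\ip{f}{\pi_0}\ \text{ for all }f\in\cD,\qquad (1-\lambda c)W(\pi_1)\le W(\pi_0).
\end{equation}
Put
\[
G(\pi,f)=\big[\ip f\pi-W(\pi)-\ip{f}{\pi_0}+W(\pi_0)\big]+\lambda\big[cW(\pi)-\ip{Af}{\pi}\big].
\]
This is affine in each variable, and its superlevel sets in $\pi\in\cC$ are compact. At the maximizer given by (iii) both brackets are non-negative. So the compact set $\{\pi\in\cC:G(\pi,f)\ge0\}$ is not empty.

These sets have the finite intersection property. Indeed, for $f^1,\dots,f^n\in\cD$ the set
\[
\{z\in\bR^n: \text{there is } \pi\in\cC \text{ with } z_j\le G(\pi,f^j)\text{ for all }j\}
\]
is closed and convex. If it did not contain $0$, separation would give weights $\theta_j\ge0$ with sum $1$ and $\sup_\pi G(\pi,\sum_j\theta_jf^j)<0$. We have just excluded this. Hence some $\pi_1\in\cC$ has $G(\pi_1,f)\ge0$ for all $f\in\cD$. As $\cD$ is a linear space, \eqref{eq:step} follows.

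Iterate \eqref{eq:step} with $\lambda=1/n$ to get $\pi_1,\pi_2,\dots$, and put $\pi^n(t)=\pi_{\lceil nt\rceil}$. On bounded time intervals these curves stay in one set $\cC_r$, and
\[
\ip{f}{\pi^n(t)}=\ip{f}{\pi_0}+\int_0^{\lceil nt\rceil/n}\ip{Af}{\pi^n(s)}\,ds .
\]
Pass to a subsequence that converges at rational times. By this identity, $\ip{f}{\pi^n(t)}$ then converges for all $t$ and $f\in\cD$. Since $\cD$ separates the points of the compact sets $\cC_r$, the curves converge at all times to a continuous curve $\pi(t)$ in $\cC$. By dominated convergence both of its components solve \eqref{eq:forward}. The spaces $\cD^{(i)}$ are determining, so (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Monotonicity implies (i), hence (iii). Conversely, let $\mu\preccurlyeq\nu$. By Lemma \ref{lem:containment}, some containment function is integrable for $\mu+\nu$. The theorem then gives $\ip{S(t)f}{\nu-\mu}\ge0$ for $f\in\cF_+$. A signed measure that is non-negative on $\cF_+$ has total mass zero, so it is a non-negative multiple of such a difference $\nu-\mu$. The bipolar theorem gives $S(t)f\in\cF_+$.
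\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diffusionMP}]
If the order is propagated and $(\mu,\nu)$ is optimal, then $t\mapsto\ip{F_1}{\mu S^{(1)}(t)}-\ip{F_2}{\nu S^{(2)}(t)}$ is maximal at $0$. It\^o's formula and Lemma \ref{lem:diffusion}(a) allow us to differentiate, which gives \eqref{eq:MPd}. For the converse, choose $c\geq 0$ with $A^{(i)}V_q\le cV_q$. For $F_1=f_1-V_q$ and $F_2=f_2+V_q$, \eqref{eq:MPd} implies \eqref{eq:MP} with $V^{(i)}=V_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
All the operators satisfy Assumption \ref{ass:diffusion}, by Lemma \ref{lem:diffusion}(e). Optimality does not involve the generators, and \eqref{eq:MPd} is linear in them. This gives (a). In (b), translates of optimal pairs are optimal for the translated functions. So \eqref{eq:MPd} remains true when the coefficients of both operators are translated by the same vector $y$. Integrate against $\rho_\varepsilon(y)$ and add the inequality for $\frac\varepsilon2\Delta$, which is monotone by the next lemma.
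\end{proof}

\subsection{The tangency condition}

\begin{lemma}\label{lem:cones}
Translation invariant cones are admissible, with $L=\frac12\Delta$. If $\cF_+$ is admissible, $A$ satisfies Assumption \ref{ass:diffusion} and the pair $(A,A)$ propagates the order for regular laws, then $A$ is stochastically monotone.
\end{lemma}

\begin{proof}
Approximation by Riemann sums shows that a translation invariant cone is preserved by convolution with $\rho_\varepsilon$ and with Gaussian densities. If $f_n\in\cF_+$ converge in $L^2_w$ to $f\in E_p$, then $\rho_\varepsilon*f_n\to\rho_\varepsilon*f$ locally uniformly. Hence $\rho_\varepsilon*f\in\cF_+$, and so $f\in\cF_+$.

For the second claim, a continuous functional on $L^2_w$ that is non-negative on $K$ vanishes on constants. It is therefore a non-negative multiple of $\nu-\mu$ with regular $\mu\preccurlyeq\nu$. So $S(t)f\in K\cap E_p=\cF_+$ for $f\in\cF_+$.
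\end{proof}

The core of the proof takes place in a real $L^2$ space $H$, with inner product $(\cdot,\cdot)$ and positive cone $H_+$. Let $\Lambda\ge1$ be self-adjoint with domain $D$, normed by $\|\Lambda g\|$, and with form domain $D_{1/2}$. Let $J\subseteq H$ be a closed convex cone, with dual cone $J^*=\{m:(m,g)\ge0\text{ for all }g\in J\}$. Let $B_0,B_1,B_2\colon D\to H$ be bounded operators such that, for some $\kappa>0$ and all $g\in D$,
\begin{align}
(B_ig,\Lambda g)&\ge\kappa\|\Lambda g\|^2,\qquad i=0,1,2,\label{eq:H1}\\
(B_2g,(\Lambda g)^+)-(B_1g,(\Lambda g)^-)&\ge\kappa\|\Lambda g\|^2.\label{eq:H2}
\end{align}
By the Lax--Milgram lemma on $D$, the operators $B_i$ and $1+\lambda B_i$, $\lambda>0$, are invertible. For $v=(1+\lambda B_i)^{-1}h$, \eqref{eq:H1} gives $\lambda\kappa\|\Lambda v\|\le\|h\|$. So $(1+\lambda B_i)^{-1}$ is bounded on $H$, uniformly in $\lambda$. As $D$ is dense, it converges strongly to the identity as $\lambda\downarrow0$.

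\begin{proposition}\label{prop:hilbert}
Assume in addition:
\begin{enumerate}[(a)]
\item $(1+\lambda B_0)^{-1}$ preserves $J$ and $H_+$ for all $\lambda>0$.
\item If $v\in D\cap H_+$, $\phi\in H_+$ and $(v,\phi)=0$, then $(B_iv,\phi)\le0$ for $i=1,2$.
\item If $g\in J\cap D$, $\mu,\nu\in H_+$, $\nu-\mu\in J^*$ and $(g,\nu-\mu)=0$, then $(B_2g,\nu)\le(B_1g,\mu)$.
\end{enumerate}
Then for every $f\in J$ there is $g\in J\cap D$ with $B_1^{-1}f\le g\le B_2^{-1}f$.
\end{proposition}

\begin{proof}
Put $u_i=B_i^{-1}f$ and $u=(u_1,u_2,0)$. Fix $\delta>0$. On $H^3$ and $D_{1/2}^3$ use the inner products
\[
(x,y)_\delta=(x_1,y_1)+(x_2,y_2)+\delta(x_3,y_3),\qquad [x,y]=(\Lambda^{1/2}x,\Lambda^{1/2}y)_\delta ,
\]
where operators act componentwise. Let $x=(v_1,v_2,g)$ be the projection of $u$, for $[\cdot,\cdot]$, onto the closed convex cone
\[
\mathcal J=\{y\in D_{1/2}^3 : y_3\in J,\ y_1\le y_3\le y_2\}.
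\]
Then $[x-u,y]\ge0$ for all $y\in\mathcal J$, and $[x-u,x]=0$.

\emph{Step 1: $x\in D^3$.} By (a), $x_\lambda=(1+\lambda B_0)^{-1}x\in\mathcal J$. Hence
\[
[x_\lambda-u,x_\lambda-x]\ge[x-u,x_\lambda-x]\ge0 .
\]
Since $x_\lambda-x=-\lambda B_0x_\lambda$, this reads $(\Lambda x_\lambda,B_0x_\lambda)_\delta\le(\Lambda u,B_0x_\lambda)_\delta$. By \eqref{eq:H1}, $x_\lambda$ is bounded in $D^3$. As $x_\lambda\to x$ in $H^3$, we get $x\in D^3$.

\emph{Step 2: the multipliers.} Put
\[
\mu_0=\Lambda(u_1-v_1),\qquad\nu_0=\Lambda(v_2-u_2),\qquad m=\nu_0-\mu_0+\delta\Lambda g .
\]
By (a), $H_+\cap D$ is dense in $H_+$ and $J\cap D$ is dense in $J$. Testing with $y=(-h,0,0)$ and $(0,h,0)$ for $h\in H_+\cap D$, and with $y=(k,k,k)$ for $k\in J\cap D$, gives $\mu_0,\nu_0\in H_+$ and $m\in J^*$. Furthermore,
\[
0=[x-u,x]=(\mu_0,g-v_1)+(\nu_0,v_2-g)+(m,g).
\]
The three terms are non-negative, so each vanishes. By (b) and \eqref{eq:H1},
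\begin{align*}
(B_2g,\nu_0)&\ge(B_2v_2,\nu_0)=(f,\nu_0)+(B_2(v_2-u_2),\nu_0)\ge(f,\nu_0)+\kappa\|\nu_0\|^2,\\
(B_1g,\mu_0)&\le(B_1v_1,\mu_0)=(f,\mu_0)-(B_1(u_1-v_1),\mu_0)\le(f,\mu_0)-\kappa\|\mu_0\|^2 .
\end{align*}

\emph{Step 3: tangency.} Apply (c) to $\mu=\mu_0+\delta(\Lambda g)^-$ and $\nu=\nu_0+\delta(\Lambda g)^+$, for which $\nu-\mu=m$. With the last two estimates and \eqref{eq:H2}, we obtain
\[
\kappa\big(\|\mu_0\|^2+\|\nu_0\|^2+\delta\|\Lambda g\|^2\big)\le-(f,\nu_0-\mu_0)=-(f,m)+\delta(f,\Lambda g)\le\delta\|f\|\,\|\Lambda g\| .
\]
Hence $\|\Lambda g\|\le\|f\|/\kappa$ and $\|\mu_0\|^2+\|\nu_0\|^2\le\delta\|f\|^2/\kappa^2$. As $\delta\downarrow0$, we get $v_i\to u_i$, and $g$ has a weak limit point in $D$. This limit point lies in $J$ and between $u_1$ and $u_2$.
\end{proof}

To verify \eqref{eq:H1} and \eqref{eq:H2} we need the inequality of Ladyzhenskaya and Sobolevskii. We include the short proof.

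\begin{lemma}\label{lem:angle}
Let $\alpha,\beta\ge\theta I$ be bounded, uniformly continuous, symmetric matrix fields, with $\theta>0$. Then for $g\in H^2(\bR^d)$,
\[
\int\tr(\alpha D^2g)\tr(\beta D^2g)\,dx\ge\frac{\theta^2}{2}\|D^2g\|^2-C\|g\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
We may take $g\in C_c^\infty$. Replacing $\alpha,\beta$ by close mollifications changes the integral by at most $\frac{\theta^2}{4}\|D^2g\|^2$. For the mollified fields, two integrations by parts turn it into
\[
\int\tr(\alpha\,D^2g\,\beta\,D^2g)\,dx+O(\|\nabla g\|\,\|D^2g\|).
\]
The integrand equals $|\alpha^{1/2}D^2g\,\beta^{1/2}|^2\ge\theta^2|D^2g|^2$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangency}]
The last assertion follows from Lemma \ref{lem:cones}. In Steps 1--4 we assume that $A^{(1)},A^{(2)}$ are uniformly elliptic with uniformly continuous coefficients. We put $A^{(0)}=L$.

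\emph{Step 1: the estimates.} Take $H=L^2(\bR^d)$, $D=H^2(\bR^d)$, $J=wK$ and $B_i=\omega-wA^{(i)}w^{-1}$. Conjugation by $w$ only adds lower order terms with bounded coefficients. Let $\tilde\alpha$ be a mollification of $\frac12(a^{(1)}+a^{(2)})$ at uniform distance at most $\varepsilon$ from it, and put $\Lambda=1-\operatorname{div}(\tilde\alpha\nabla)$. With $X_i=-\frac12\tr(a^{(i)}D^2g)$ we have
\[
\|B_ig-\omega g-X_i\|\le C\|g\|_{H^1},\qquad\|\Lambda g-X_1-X_2\|\le\varepsilon\|D^2g\|+C_\varepsilon\|g\|_{H^1}.
\]
Distinguishing the sign of $X_1+X_2$ gives the pointwise inequality
\[
X_2(X_1+X_2)^+-X_1(X_1+X_2)^-\ge X_1X_2 .
\]
By Lemma \ref{lem:angle}, the left-hand sides of \eqref{eq:H1} and \eqref{eq:H2} are therefore at least
\[
(c_0-C\varepsilon)\|D^2g\|^2-C_\varepsilon\|g\|_{H^1}\|g\|_{H^2}+\omega(g,\Lambda g),
\]
where $c_0>0$ and $C$ do not depend on $\varepsilon$. Choose $\varepsilon$ small, and then $\omega_0>0$ large. Since $(g,\Lambda g)$ dominates a multiple of $\|g\|^2_{H^1}$, both estimates hold for all $\omega\ge\omega_0$. Hypothesis (b) of Proposition \ref{prop:hilbert} holds because $\nabla v$ and $D^2v$ vanish a.e.\ on $\{v=0\}$.

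\emph{Step 2: the resolvents.} Let $A$ be one of the $A^{(i)}$ and $\lambda\le1/\omega_0$. We claim that the inverse of $1-\lambda A\colon H^2_w\to L^2_w$ agrees on $E_p$ with the probabilistic resolvent $R(\lambda,A)$. Let first $f\in C_c^\infty$. The equation $u-\lambda A_\varepsilon u=f$ has a solution in $C_b^2\subseteq H^2_w$, by Schauder theory \cite[Theorem 4.3.2]{Kry96}. By It\^o's formula it is $R(\lambda,A_\varepsilon)f$. Now $A_\varepsilon\to A$ in norm as operators from $H^2_w$ to $L^2_w$, so the inverses converge. The probabilistic resolvents converge by Lemma \ref{lem:diffusion}(d). This proves the claim for $f\in C_c^\infty$, and dominated convergence extends it to $E_p$.

In particular $R(\lambda,L)$ preserves $K$ and positivity. This is hypothesis (a).

\emph{Step 3: propagation for regular laws implies (T).} For regular $\mu\preccurlyeq\nu$ we have
\[
\ip{R(\lambda,A^{(1)})f}{\mu}\le\ip{R(\lambda,A^{(2)})f}{\nu}
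\]
for $f\in\cF_+$, and by continuity for $f\in K$. For $f\in H^2_w$ we have $R(\lambda,A^{(i)})f=f+\lambda A^{(i)}f+o(\lambda)$ in $L^2_w$. This gives (T).

\emph{Step 4: (T) implies (P).} In hypothesis (c), the densities $w\mu$ and $w\nu$ have equal mass, since $\pm w\in J$. If the mass is not zero, they are ordered regular laws after normalization. So (T) gives (c). Let $f\in\cF_+$, $\lambda=1/\omega\le1/\omega_0$ and $u_i=R(\lambda,A^{(i)})f\in E_p$. Proposition \ref{prop:hilbert} yields $g\in K$ with $u_1\le g\le u_2$ a.e.

For small $r>0$ put $g_r=R(r,L)g\in K\cap H^2_w$. As $g$ is locally bounded, elliptic regularity \cite[Lemma 9.16]{GT01} shows that $g_r\in W^{2,s}_{\mathrm{loc}}$ for all $s<\infty$. So $g_r$ is continuous, and $R(r,L)u_1\le g_r\le R(r,L)u_2$ everywhere. Hence $g_r\in K\cap E_p=\cF_+$. For $\mu\preccurlyeq\nu$ in $\cP_p$ we obtain
\[
\ip{R(r,L)u_1}{\mu}\le\ip{g_r}{\mu}\le\ip{g_r}{\nu}\le\ip{R(r,L)u_2}{\nu}.
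\]
Letting $r\downarrow0$ shows $\mu R(\lambda,A^{(1)})\preccurlyeq\nu R(\lambda,A^{(2)})$. Iterate this $n$ times with $\lambda=t/n$. The number $\ip{f}{\mu R(t/n,A)^n}$ is the average of $s\mapsto\ip{f}{\mu S(s)}$ for a gamma law with mean $t$ and variance $t^2/n$. This function is continuous and grows polynomially, so $n\to\infty$ gives (P).

\emph{Step 5: the general case.} Put $\hat A^{(i)}_\varepsilon=A^{(i)}_\varepsilon$ if the cone is translation invariant, and $\hat A^{(i)}_\varepsilon=A^{(i)}+\varepsilon L$ otherwise. Steps 1--4 apply to this pair.

Assume (T). By Step 3 the pair $(L,L)$ also satisfies (T). The condition is linear in the pair of operators. For a translation invariant cone it is also preserved when all coefficients are translated by the same vector. So the regularized pair satisfies (T), hence (P). Lemma \ref{lem:diffusion}(d) gives (P) for the original pair.

Assume (P). By Corollary \ref{cor:stability}, the regularized pair propagates the order in $\cP_{p+1}$. By Step 3 it satisfies (T). Finally, $\hat A^{(i)}_\varepsilon f\to A^{(i)}f$ in $L^2_w$ for $f\in H^2_w$, so the original pair satisfies (T).
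\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $n\ge2$ let $G_n$ be the gauge of the convex hull of the curve $(e^{i\theta},e^{in\theta})$ in $\mathbb C^2$. It is sublinear and invariant under $(u,v)\mapsto(e^{i\theta}u,e^{in\theta}v)$. Moreover,
\[
\max(|u|,|v|)\le G_n(u,v)\le2(|u|+|v|).
\]
The upper bound follows by averaging the curve against $1+2\operatorname{Re}(ue^{-i\theta}+ve^{-in\theta})$, which is non-negative if $|u|+|v|\le\frac12$. For $u>0$, the inequality $1-\cos n\theta\le n^2(1-\cos\theta)$ gives $G_n-\operatorname{Re}v\le n^2(G_n-u)$. By the invariance, for all $u\neq0$,
\begin{equation}\label{eq:gain}
G_n(u,v)\ge|u|\Big(1+\frac1{2n^2}\Big)\ \text{ if }|v|\le\frac{|u|}2,\qquad G_n\big(u,u^n/|u|^{n-1}\big)=|u| .
\end{equation}

Choose integers $j_l\ge1$ and $n_l\ge2$ such that each positive integer occurs infinitely often among the $j_l$, and $k_l=j_ln_l\ge2^l$ is strictly increasing. For a continuous $2\pi$-periodic $h$ with Fourier coefficients $z_k$, put
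\[
\varphi(h)=\sum_{l\ge1}l^{-2}\,G_{n_l}\big(z_{j_l},\,l^3k_l^2z_{k_l}\big)\in[0,\infty].
\]
Let $\cF_+$ consist of the functions $f(x)=sx+h(x)$ with $\varphi(h)\le s$. This is a translation invariant cone; it is closed by Fatou's lemma. Note that $\varphi$ is finite on trigonometric polynomials.

The function $x$ lies in $\cF_+$. Its image under $S(t)$ is $x+h_t(x)$, the flow of $\dot x=-\sin x$, and $h_t(x)\to-x$ boundedly on $(-\pi,\pi)$. So the $k$-th Fourier coefficient of $h_t$ tends to $1/k$ in modulus. But $\varphi(h_t)\le1$ would force $|z_{k_l}|\le k_l^{-2}$. Hence $A$ is not monotone.

Now let $f=sx+h$, $\mu$ and $\nu$ be as in the statement. Put $m=\nu-\mu$ and $m_0=\ip xm\ge0$. If $m_0=0$, then $m$ annihilates all trigonometric polynomials. It therefore annihilates the continuous periodic function $Af$.

Let $m_0>0$. The functional $m_0\varphi+\ip{\cdot}{m}$ is non-negative, and $\ip fm=0$. So $s=\varphi(h)$, and $h$ minimizes the functional. Suppose $z_j\ne0$ for some $j\geq1$. Take $l$ large with $j_l=j$, and write $n=n_l$, $k=k_l$ and $R=l^3k^2$. Since $|z_k|\le Ck^{-2-\delta}$ and $l\le\log_2k$, we have $R|z_k|\le|z_j|/2$. Replace $z_k$ by $R^{-1}z_j^n/|z_j|^{n-1}$, and $z_{-k}$ by its conjugate. This changes $z_k$ by at most $2|z_j|/R$.

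By \eqref{eq:gain}, the $l$-th term of $\varphi$ decreases by at least $|z_j|/(2l^2k^2)$. In the other terms $z_k$ occurs only as a first argument. So these terms and $\ip hm$ change in total by at most $C|z_j|/(l^3k^2)$, with $C$ independent of $l$. For large $l$ this contradicts minimality. Thus $h$ is constant, $s=0$ and $Af=0$.
\end{proof}

\appendix

\section{Determining spaces and containment functions}\label{app:feller}

\begin{lemma}
Every core of the generator of a Feller process is determining.
\end{lemma}

\begin{proof}
A core is strictly dense, so it separates measures. Both sides of \eqref{eq:forward} are continuous in $(f,Af)$ for the strict topology, so the equation extends to the whole domain. The measure $\hat\mu=\lambda^{-1}\int_0^\infty e^{-t/\lambda}\mu_t\,dt$ then satisfies $\ip{f-\lambda Af}{\hat\mu}=\ip{f}{\mu_0}$. Hence $\hat\mu=\mu_0R(\lambda,A)$. Uniqueness of Laplace transforms finishes the proof.
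\end{proof}

The next construction is modelled on the tightness of capacities in potential theory, see \cite{LR92}.

\begin{lemma}\label{lem:containment}
For every Feller process $\eta$ and every $\mu\in\cP(\cX)$ there is a containment function $V$ with constant $1$ and $\ip V\mu<\infty$.
\end{lemma}

\begin{proof}
The law of $\eta$ on the Skorokhod space is tight. So there are increasing compact sets $Q_n$ such that, started from $\mu$, the process leaves $Q_n$ during $[0,n]$ with probability at most $2^{-n}$. Put $v_n^0=\mathbf 1_{Q_n^c}$, $v_n^{k+1}=\sup_{t\ge0}e^{-t}S(t)v_n^k$ and $v_n=\sup_kv_n^k$. These functions are lower semicontinuous by the Feller property, and $S(t)v_n\le e^tv_n$.

The function $h_n(x)=\bE_x\sup_{t\ge0}e^{-t}\mathbf 1_{Q_n^c}(\eta(t))$ dominates $v_n^0$. By the Markov property, $e^{-t}S(t)h_n\le h_n$. Hence $v_n\le h_n$ and $\ip{v_n}{\mu}\le2^{-n}+e^{-n}$. The sum $V=\sum_nv_n$ is lower semicontinuous and at least $n$ outside $Q_n$, so it has the required properties.
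\end{proof}

\section{The martingale problem for diffusions}\label{app:diffusion}

\begin{lemma}\label{lem:diffusion}
Let $A$ satisfy Assumption \ref{ass:diffusion}.
\begin{enumerate}[(a)]
\item $\bE_x\sup_{t\le T}V_q(\eta(t))\le CV_q(x)$, where $C$ depends only on $q$, $T$ and the growth constant. For bounded coefficients, $S(t)V_q\le C(1+t)^qV_q$.
\item The process is Feller and $S(t)E_p\subseteq E_p$. For $q>0$, $V_q$ is a containment function for any $c\ge0$ with $AV_q\le cV_q$.
\item $C_c^\infty(\bR^d)$ is determining.
\item Let $A_n$ satisfy Assumption \ref{ass:diffusion} with a common growth constant, and let their coefficients converge locally uniformly to those of $A$. For $f\in E_p$, $S_n(t)f\to S(t)f$ pointwise and $\sup_n|S_n(t)f|\le CV_p$.
\item Well-posedness follows from the other conditions of Assumption \ref{ass:diffusion} if $a$ is positive definite everywhere.
\end{enumerate}
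\end{lemma}

\begin{proof}
Part (a) follows from the Burkholder--Davis--Gundy and Gronwall inequalities. By \cite[Theorem 11.1.4]{SV79}, solutions of martingale problems converge weakly when the starting points converge, the coefficients converge locally uniformly and the limit problem is well-posed. With the uniform integrability given by (a), this yields (d) and $S(t)E_p\subseteq E_p$. A well-posed martingale problem with dense domain and compact containment defines a Feller process \cite[Theorem C.6]{KS18}. The bound $S(t)V_q\le e^{ct}V_q$ follows from It\^o's formula. This gives (b).

The superposition principle \cite[Theorem 1.1]{BRS21} applies under our growth bound. It states that every continuous solution of \eqref{eq:forward} on $C_c^\infty$ consists of the marginals of a solution of the martingale problem. This gives (c). Part (e) is \cite[Theorem 10.2.2]{SV79}.
\end{proof}

\end{document}
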